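\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top = 1in, bottom = 1in, left = 1.2in, right = 1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IP}{\{\mathbf{I-P}\}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{An $H^{-1}$--$L^\infty$ Proof of the Global Hilbert Expansion\\ for the Vlasov-Poisson-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
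\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Jang on the Hilbert expansion
\begin{equation}\label{exp}
F^\eps=\sum_{n=0}^{2k-1}\eps^nF_n+\eps^kF_R^\eps,\qquad
\nabla\phi^\eps=\sum_{n=0}^{2k-1}\eps^n\nabla\phi_n+\eps^k\nabla\phi_R^\eps
\end{equation}
for the Vlasov-Poisson-Boltzmann system
\begin{equation}\label{vpb}
\begin{split}
&\partial_tF^\eps+v\cdot\nabla_xF^\eps+\nabla\phi^\eps\cdot\nabla_vF^\eps=\frac1\eps Q(F^\eps,F^\eps),\\
&\Delta\phi^\eps=\int F^\eps dv-\bar\rho,\qquad \phi^\eps\to0\text{ as }|x|\to\infty .
\end{split}
\end{equation}
The expansion is taken around the local Maxwellian
\begin{equation}\label{LM}
F_0=\omega=\rho_0(2\pi\theta_0)^{-3/2}e^{-|v-u_0|^2/2\theta_0},\qquad\theta_0=K\rho_0^{2/3},
\end{equation}
of a small, neutral, irrotational solution of the Euler-Poisson system
\begin{equation}\label{ep}
\begin{split}
&\partial_t\rho_0+\nabla\cdot(\rho_0u_0)=0,\qquad\Delta\phi_0=\rho_0-\bar\rho,\\
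&\rho_0(\partial_tu_0+u_0\cdot\nabla u_0)+\nabla(K\rho_0^{5/3})=\rho_0\nabla\phi_0 .
\end{split}
\end{equation}
We bound the remainder for $0\le t\le\eps^{-m}$, for every $m<\frac12$ and $k\ge3$. One linear estimate, from $H^{-1}$ to a weighted $L^\infty$ space, controls both the remainder and its gradient. The proof uses no second derivatives of the characteristics and no energy estimates for derivatives of the remainder.
\end{abstract}

\numberwithin{equation}{section}

\section{Introduction and Formulation}

The unknown $F^\eps(t,x,v)$ in \eqref{vpb}, with $x,v\in\mathbb R^3$, is the distribution of an electron gas moving through ions of constant density $\bar\rho>0$, and $\eps$ is the Knudsen number. The electrons collide as hard spheres:
\[
Q(A,B)=\int_{\mathbb R^3\times S^2}|(v-v_*)\cdot\eta|\,\{A(v')B(v_*')-A(v)B(v_*)\}\,dv_*d\eta,
\]
where $v'=v-[(v-v_*)\cdot\eta]\eta$ and $v_*'=v+v_*-v'$. Guo and Jang \cite{GJ} justified \eqref{exp} on time intervals whose length tends to infinity as $\eps\to0$. Our aim is a simpler proof of their theorem.

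The coefficients in \eqref{exp} are those of a formal power series solution of \eqref{vpb}:
\begin{equation}\label{coeff}
\{\partial_t+v\cdot\nabla_x\}F_n+\sum_{i+j=n}\nabla\phi_i\cdot\nabla_vF_j=\sum_{i+j=n+1}Q(F_i,F_j),\qquad
\Delta\phi_n=\int F_n\,dv-\delta_{n0}\bar\rho .
\end{equation}
The free data are the moments $\int(1,v,|v|^2)F_n(0)\,dv$. For $n\ge1$ we take these moments and $\nabla\phi_n(0)$ in every $H^s$. For $n\ge2k$ they do not affect \eqref{exp}, and we set them equal to zero.

The leading term comes from Guo's theorem \cite{g1}. Put $\bar\theta=K\bar\rho^{2/3}$ and $U_0=(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta,\nabla\phi_0)$. For smooth, localized and sufficiently small data with $\nabla\times u_0(0)=0$ and $\int\{\rho_0(0)-\bar\rho\}dx=0$, the system \eqref{ep} has a global irrotational solution. It stays uniformly close to $(\bar\rho,0)$, and
\begin{equation}\label{decay}
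\|U_0(t)\|_{H^s}+(1+t)^p\|U_0(t)\|_{W^{s,\infty}}\le C_{s,p}\qquad(s\ge0,\ 1<p<\tfrac32).
\end{equation}
The decay is stated here as it is used in \cite{GJ}. Being integrable in time, it gives the $H^s$ bounds through the usual energy inequality for \eqref{ep}.

We write
\[
\cQ(A,B)=Q(A,B)+Q(B,A),\qquad LG=-\cQ(\omega,G),\qquad \jv=(1+|v|^2)^{1/2}.
\]
The following facts are classical; see \cite{CIP}. We have $L=\nu-K_\omega$, where $\nu=2\pi\int|v-v_*|\omega(v_*)dv_*$ is comparable to $\jv$, and $K_\omega$ is bounded on $L^2(dv/\omega)$ with kernel
\begin{equation}\label{kernel}
l(v,v')=\frac4{|v-v'|}\int_{y\perp(v-v')}\omega(v+y)\,dy-2\pi|v-v'|\,\omega(v).
\end{equation}
Let $\mathbf P$ be the orthogonal projection of $L^2(dv/\omega)$ onto the span of $\omega,v\omega,|v|^2\omega$. Then $\mathbf P\cQ=0$, the operator $L$ is self-adjoint with null space $\operatorname{ran}\mathbf P$ and range $\ker\mathbf P$, and
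\begin{equation}\label{coer}
\int G\,LG\,\frac{dv}\omega\ge\delta_0\int\jv\,|\IP G|^2\frac{dv}\omega,\qquad \delta_0>0 .
\end{equation}

Fix $\beta\ge\frac72$ and a global Maxwellian $\omega_M=(2\pi\theta_M)^{-3/2}e^{-|v|^2/2\theta_M}$ such that
\begin{equation}\label{comp}
C^{-1}\omega_M\le\omega\le C\omega_M^{\vartheta}\quad\text{for some }\vartheta>\tfrac12 .
\end{equation}
Any $\theta_M$ with $\frac12\sup\theta_0<\theta_M<\inf\theta_0$ will do. With $\|\cdot\|$ the $L^2$ norm, the remainder is measured by
\[
\cN(F_R^\eps)=\eps^{3/2}\Big\|\frac{\jv^{2\beta+2}F_R^\eps}{\sqrt{\omega_M}}\Big\|_\infty
+\eps^{\sigma}\Big\|\nabla_{x,v}\Big(\frac{\jv^{2\beta}F_R^\eps}{\sqrt{\omega_M}}\Big)\Big\|_\infty
+\Big\|\frac{F_R^\eps}{\sqrt\omega}\Big\|+\|\nabla\phi_R^\eps\|,
\]
where $\Delta\phi_R^\eps=\int F_R^\eps dv$.

\begin{theorem}\label{main}
Let $\omega$, $F_n$, $\beta$ and $\omega_M$ be as above, and let $k\ge3$, $\frac52\le\sigma\le k-\frac12$ and $0<m<\frac12$. There are $\eps_0,c_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and $\cN(F_R^\eps(0))\le c_0\eps^{-1/2}$, then \eqref{vpb} has a solution \eqref{exp} on $[0,\eps^{-m}]$ with these data, and
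\[
\sup_{0\le t\le\eps^{-m}}\Big\{\cN(F_R^\eps(t))+\eps^{3/2}\|\nabla\phi_R^\eps(t)\|_\infty+\eps^\sigma\|\nabla^2\phi_R^\eps(t)\|_\infty\Big\}\le C\{\cN(F_R^\eps(0))+1\}.
\]
\end{theorem}

\begin{remark}
The theorem of \cite{GJ} is the case $k\ge6$, $\sigma=5$, $m\le\frac12\frac{2k-3}{2k-2}$. We refer throughout to its arXiv version, and we have made explicit two conventions that its proof uses. One is \eqref{comp}: a particular value of $\theta_M$ is printed there, but the estimates rely on this comparison (compare \cite{LW2,YZW}). The other is a bound on the initial remainder, which starts the continuity argument. Our condition holds for small $\eps$ whenever $\cN(F_R^\eps(0))$ is bounded.
\end{remark}

The proof in \cite{GJ} follows the $L^2$--$L^\infty$ method of \cite{g5,GJJ}, which refines Caflisch's work \cite{C}. Its longest part is the bound on $\nabla_{x,v}F_R^\eps$, needed to keep the field Lipschitz. There the double Duhamel expansion is repeated for each kind of derivative. An integration by parts then falls on the Jacobian of the curved flow, and this calls for second derivatives of the flow and third derivatives of $\phi^\eps$.

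Our observation is that a flight between two collisions lasts a time $O(\eps)$. It may therefore be replaced by a straight flight with constant Jacobian, at the cost of $O(\eps)$ times the norm being estimated. After this replacement the solution is paired with a \emph{smooth} test function, so an $H^{-1}$ norm can take the place of the $L^2$ norm (Lemma \ref{key}). The derivatives of the remainder solve the same linear equation, and their $H^{-1}$ norms are bounded by the basic energy. Thus one lemma gives all the pointwise estimates, and the gradient costs $\eps^{-5/2}$ instead of $\eps^{-5}$. The double iteration itself goes back to Vidav \cite{V} and Guo \cite{g5}, and the gain of an $x$ derivative from two collisions is the mechanism of the mixture lemma of Liu and Yu \cite{LY}. Our $L^2$ estimate is essentially that of \cite{GJ,GJJ}.

At one point we need more than \cite{GJ} provides. Lemma 2.2 there asserts that $F_n$ grows at most like $(1+t)^{n-1}$, and its proof uses decay in $H^s$ of the forcing in the fluid equations for $F_1$. That forcing contains viscous and heat conduction terms which are linear in $U_0$, and \eqref{decay} makes them decay only in $W^{s,\infty}$. We prove weaker bounds which still suffice (Proposition \ref{growth}). They give the limit $\|F^\eps(t)-\omega(t)\|\le C_\delta\,\eps(1+t)^{1+\delta}$ for any $\delta>0$, in place of the uniform rate $O(\eps)$ remarked in \cite{GJ}. The proof expands around the Maxwellian of the solution, as in \cite{LYY}. It separates the plasma wave from a non-dispersive part of the size of the viscosity, in the spirit of Rousset and Sun \cite{RS}. The wave is treated by Strauss's $L^{3/2}$--$L^3$ argument \cite{St}, and the rest by integration by parts in time, as in Shatah's normal forms \cite{Sh}.

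Among later works, Li and Wang carried the scheme of \cite{GJ} over to soft potentials \cite{LW1} and to ions \cite{LW2}. Closest to ours is the paper of Ye, Zhou and Wu \cite{YZW} on the ionic system. They also avoid differentiating the Jacobian, and reach $k\ge4$, by adding a family of weighted $H^1_{x,v}$ energy estimates. For Landau collisions, Lei, Liu, Xiao and Zhao \cite{LLXZ} use weighted $H^2$ energies alone. These two approaches need square integrable derivatives of the initial remainder, which Theorem \ref{main} does not assume.

Section 2 constructs the coefficients. Section 3 contains the $L^2$ estimate and Section 4 the pointwise estimates. Section 5 constructs the solution and concludes. Constants $c,C$ are independent of $t$ and $\eps$. We abbreviate
\[
|G|_\ell=\|\jv^\ell G/\sqrt{\omega_M}\|_\infty,\qquad\|G\|_\omega=\|G/\sqrt\omega\|,\qquad\|G\|_\nu=\|\jv^{1/2}G\|_\omega,
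\]
and $\cT=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$, where $E$ is the field under consideration. The second term of $\cN(G)$ differs from $\eps^\sigma|\nabla_{x,v}G|_{2\beta}$ by at most $C\eps^\sigma|G|_{2\beta+1}$, so the two may be interchanged.

\section{Coefficients of the Expansion}

Let $M(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, and let $\cG$ be the space of smooth $\psi(\xi)$ whose derivatives of all orders $\ge 0$ are $O(M^q)$ for every $q<1$. We write $a(t,x)\in O_q(\gamma)$ if
\[
\|\partial_{t,x}^\alpha a(t)\|_{L^q}\le C_{\alpha,\delta}(1+t)^{\gamma+\delta}\quad\text{for all }\alpha\text{ and all }\delta>0 .
\]
A function of $(t,x,v)$ belongs to $O_q(\gamma)$ if it is a finite sum of products $a(t,x)\psi(\xi)$ with $a\in O_q(\gamma)$, $\psi\in\cG$ and $\xi=(v-u_0)/\sqrt{\theta_0}$.

\begin{prop}\label{growth}
The hierarchy \eqref{coeff} has a global solution with the given data, and $F_n$ and $\nabla\phi_n$ belong to $O_2(n)\cap O_3(n-\frac12)$ for every $n\ge1$.
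\end{prop}

\subsection{Two lemmas on the collision operator}

The estimates in this subsection are of a well-known type; compare \cite{C,g5,JLT}.

\begin{lemma}
Let $\mu=\jv^{-\ell}e^{-a|v|^2}$ with $\ell\ge0$ and $a>0$. Then
\begin{gather}
|Q(A,B)|\le C\jv\mu\,\|A/\mu\|_\infty\|B/\mu\|_\infty,\label{Qinf}\\
\|\jv^{-1/2}\cQ(A,B)\|_\omega\le C|A|_3\|B\|_\nu .\label{Q2}
\end{gather}
If moreover $\omega\le Ce^{-b|v|^2}$ with $b>a$, then
\begin{equation}\label{grad}
|l(v,v')|\frac{\mu(v')}{\mu(v)}\le C\,\frac{e^{-c|v-v'|^2}}{|v-v'|}.
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy gives $\mu(v')\mu(v_*')\le\mu(v)e^{-a|v_*|^2}$, and \eqref{Qinf} follows. It also gives $\omega(v')\omega(v_*')=\omega(v)\omega(v_*)$. By the Cauchy--Schwarz inequality and the change of variables $(v,v_*)\to(v',v_*')$,
\[
\int\frac{|Q(A,B)|^2}{\nu\omega}dv\le C\iint|v-v_*|\frac{A^2}{\omega}(v)\frac{B^2}{\omega}(v_*)\,dv\,dv_* .
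\]
Since $|v-v_*|\le2\jv\langle v_*\rangle$ and $\omega_M\le C\omega$, this yields \eqref{Q2}.

For \eqref{grad} let $\eta=(v'-v)/|v'-v|$. The integral in \eqref{kernel} is at most $Ce^{-b(v\cdot\eta)^2}$, and
\[
b(v\cdot\eta)^2+a|v'|^2-a|v|^2=(b-a)(v\cdot\eta)^2+a(v'\cdot\eta)^2\ge c|v-v'|^2 .
\]
The same exponent serves for the second term of \eqref{kernel}, because $|v|\ge|v\cdot\eta|$. The polynomial weights cost at most $C\langle v-v'\rangle^\ell$.
\end{proof}

\begin{lemma}\label{inverse}
Let $L_*=-\cQ(M,\cdot)$. If $\psi\in L^2(d\xi/M)$ and $L_*\psi\in\cG$, then $\psi\in\cG$.
\end{lemma}

\begin{proof}
Fix $\frac12<q<1$. We claim that $|\psi|\le CM^q$ whenever $\psi\in L^2(d\xi/M)$, $|L_*\psi|\le M^q$, and the five moments of $\psi$ are bounded by $1$. By \eqref{coer}, such a $\psi$ is bounded in $L^2(d\xi/M)$. The right side of \eqref{grad} is square integrable, so the equation $\nu\psi=K_M\psi+L_*\psi$ gives $|\psi|\le CM^{1/2}$. Hence $A=\sup|\psi|/(M^q+\delta M^{1/2})$ is finite for $\delta>0$. By the same equation and \eqref{grad} for both weights, the quotient is at most $C(A+1)/\langle\xi\rangle$. It is also at most $CM^{1/2-q}$. Using the first bound for large $\xi$ and the second elsewhere, we get $A\le\frac12A+C$ uniformly in $\delta$. This proves the claim.

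Since $Q$ commutes with translations, the difference quotients $\delta_h\psi$ satisfy
\[
L_*\delta_h\psi=\delta_hL_*\psi+\cQ(\delta_hM,\psi(\cdot+h)),
\]
and their moments are bounded. By the claim and \eqref{Qinf}, $\partial\psi=O(M^q)$ for every $q<1$, and $L_*\partial\psi=\partial L_*\psi+\cQ(\partial M,\psi)$. The right side now has gradient $O(M^q)$, so the argument applies to $\partial\psi$, and inductively to all derivatives.
\end{proof}

\subsection{Growth in time: Proof of Proposition \ref{growth}}

By scaling, $Q(\psi_1(\xi),\psi_2(\xi))=\theta_0^2\,Q(\psi_1,\psi_2)(\xi)$ and $L[\psi(\xi)]=\rho_0\sqrt{\theta_0}\,(L_*\psi)(\xi)$. In view of the two lemmas, the classes $O_q(\gamma)$ are preserved by $\partial_{t,x,v}$, multiplication by $v$, integration in $v$, $\mathbf P$ and $L^{-1}\IP$, and $Q$ acts on them like a product. Here $L^{-1}$ is the inverse on $\ker\mathbf P$.

Let $\PP$ be the projection onto divergence free fields, $\PP^\perp=I-\PP$, and $\Lambda=(\bar\rho-\frac53\bar\theta\Delta)^{1/2}$. The letter $D$ stands for a Fourier multiplier built from $\nabla$, $\PP$, $\Lambda^{\pm1}$ and constant complex matrices. It is independent of $t$ and $\eps$, and it may change at each occurrence unless it carries a subscript. Such multipliers preserve $O_q(\gamma)$ for $1<q<\infty$. We use the linear Klein-Gordon estimate
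\begin{equation}\label{KG}
\|e^{it\Lambda}a\|_{L^3}\le C(1+|t|)^{-1/2}\|a\|_{W^{2,3/2}};
\end{equation}
see \cite[Section 5.1]{GMP} for $|t|\ge1$, and use Sobolev's inequality for $|t|\le1$. From \eqref{decay}, interpolation and \eqref{ep},
\begin{equation}\label{U0}
U_0\in O_2(0)\cap O_3(-\tfrac12)\cap O_6(-1)\cap O_\infty(-\tfrac32).
\end{equation}
Here and below, bounds on time derivatives are read off from the evolution equation once the space derivatives are bounded. For $q=\infty$ one does this in $L^q$ with $q$ large and applies Sobolev's inequality.

For the rest of this section $\eps$ is a formal variable. We write $\sum\eps^ja_j\in\cO_q(\gamma)$ if $a_j\in O_q(\gamma+j)$ for each $j$, and we set $\cX=\cO_2(0)\cap\cO_3(-\frac12)$. By Sobolev's inequality the classes increase with $q$. With H\"older's inequality this gives
\begin{equation}\label{rules}
\cX\cdot\cX\subset\cO_{3/2}(-1)\subset\cO_2(-1)\subset\cX,\qquad\eps\cO_2(0)\subset\cO_2(-1),\qquad\int_0^t\cO_2(-1)\subset\cO_2(0).
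\end{equation}

We seek $E=\sum\eps^n\nabla\phi_n$ and $F=\sum\eps^nF_n$ in the form $F=\cM+\eps G$ with $\mathbf PG=0$. Here $\cM$ is the Maxwellian whose parameters $(\rho,u,\theta)$ are series beginning with $(\rho_0,u_0,\theta_0)$, and functions of series are defined by Taylor's formula. Since $Q(\cM,\cM)=0$, the $\IP$ part of \eqref{coeff} is
\begin{equation}\label{G}
G=L^{-1}\IP\big\{-\cT\cM-\eps\cT G+\cQ(\cM-\omega,G)+\eps Q(G,G)\big\}.
\end{equation}
With $\Pi=\int v\otimes v\,G\,dv$ and $J=\frac12\int v|v|^2G\,dv$, the remaining equations are
\begin{equation}\label{fluid}
\begin{split}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad\partial_tE+\PP^\perp(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u+\nabla\theta+\frac\theta\rho\nabla\rho-E=-\frac\eps\rho\nabla\cdot\Pi,\\
&\partial_t\theta+u\cdot\nabla\theta+\frac23\theta\,\nabla\cdot u=\frac{2\eps}{3\rho}\{u\cdot(\nabla\cdot\Pi)-\nabla\cdot J\}.
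\end{split}
\end{equation}
The first line propagates $\PP E=0$ and $\nabla\cdot E=\rho-\bar\rho$. Put $U=(\rho-\bar\rho,u,\theta-\bar\theta,E)=\sum\eps^nU_n$. The data determine each $U_n(0)$, which lies in every $H^s$. Equation \eqref{G} gives $G_j$ in terms of $U_0,\dots,U_j$ and $G_0,\dots,G_{j-1}$, and then \eqref{fluid} is a linear system for $U_{j+1}$.

The plasma wave and the non-dispersive part of $U$ are
\[
w=E-\nabla\theta-\frac{\bar\theta}{\bar\rho}\nabla\rho+i\Lambda\PP^\perp u,\qquad
\zeta=(\PP u,S),\quad\text{where }S=\frac32\log\frac\theta{\bar\theta}-\log\frac\rho{\bar\rho}.
\]
We prove by induction on $n$ that
\begin{equation}\label{ind}
U\in\cX\quad\text{and}\quad\zeta\in\eps\cO_2(0)\qquad\text{modulo }\eps^{n+1}.
\end{equation}
For $n=0$ this is \eqref{U0} together with $\zeta_0=0$, which holds because the leading flow is irrotational and isentropic. Let $n\ge1$ and assume \eqref{ind} modulo $\eps^n$.

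\medskip\noindent\textbf{Step 1: the fluxes.} In this step we compute modulo $\eps^n$. Taylor's formula gives $\cM-\omega\in\cX$. With a prime for the gradient in the parameters $(\rho,u,\theta)$, it also gives
\[
\cT\cM=\{\partial_t+v\cdot\nabla_x\}(\rho,u,\theta)\cdot\omega'+E\cdot\nabla_v\omega+\cO_2(-1)\subset\cX .
\]
Order by order, \eqref{G} and \eqref{rules} show that $G\in\cX$ and that the last three terms in \eqref{G} lie in $\cO_2(-1)$. As $\IP$ annihilates $\omega'$ and $\nabla_v\omega$,
\[
G=-\sum_{j=1}^3\partial_j(\rho,u,\theta)\cdot L^{-1}\IP(v_j\omega')+\cO_2(-1).
\]
The velocity moments of $L^{-1}\IP(v_j\omega')$ are smooth functions of $U_0$, so they are constant up to elements of $\cX$. The same holds for $1/\rho$. Hence both right sides in \eqref{fluid} have the form
\begin{equation}\label{visc}
\eps DU+\eps\cO_2(-1)\qquad\text{modulo }\eps^{n+1}.
\end{equation}
From now on we compute modulo $\eps^{n+1}$. The induction hypothesis then applies inside any term that carries a factor $\eps$.

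\medskip\noindent\textbf{Step 2: energy.} The coefficient $U_n$ solves the linearization at $U_0$ of the left side of \eqref{fluid}. Its source consists of \eqref{visc} and products of lower coefficients, so it lies in $O_2(n-1)$ by \eqref{rules}. The system is symmetric hyperbolic, up to a term bounded on each $H^s$, with energy
\[
\mathcal H_s^2=\sum_{|\alpha|\le s}\int\Big\{\frac{\theta_0}{\rho_0}|\partial^\alpha\rho_n|^2+\rho_0|\partial^\alpha u_n|^2+\frac{3\rho_0}{2\theta_0}|\partial^\alpha\theta_n|^2+|\partial^\alpha E_n|^2\Big\}dx .
\]
It is therefore globally well posed in each $H^s$ \cite{M}. In $\frac d{dt}\mathcal H_s^2$ the two terms $\pm2\int\rho_0\,\partial^\alpha u_n\cdot\partial^\alpha E_n$ cancel. After the symmetric terms are integrated by parts, every remaining coefficient is bounded by $C\|U_0\|_{W^{s+1,\infty}}$. Thus
\[
\frac d{dt}\mathcal H_s\le C(1+t)^{-p}\mathcal H_s+C(1+t)^{n-1+\delta},
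\]
and $U_n\in O_2(n)$. By \eqref{U0}, products of $U_0$ and $U_n$ lie in $O_6(-1)\cdot O_2(n)\subset O_{3/2}(n-1)$. So every smooth function of $U$ and its derivatives that vanishes to second order at $0$ belongs to $\cO_{3/2}(-1)$, at order $n$ as well.

\medskip\noindent\textbf{Step 3: the wave.} Up to such quadratic terms, $\theta-\bar\theta=\frac23\bar\theta\{S+(\rho-\bar\rho)/\bar\rho\}$. Since $\nabla\rho=\Delta E$, it follows that $\operatorname{Re}w=\bar\rho^{-1}\Lambda^2E-\frac23\bar\theta\nabla S$ to the same accuracy. Together with $\rho-\bar\rho=\nabla\cdot E$ and $\PP^\perp u=\Lambda^{-1}\operatorname{Im}w$, this gives
\begin{equation}\label{recover}
U=\operatorname{Re}(D_0w)+D\zeta+\cO_{3/2}(-1).
\end{equation}
The linear part of the left side of \eqref{fluid} reads $\partial_t\PP^\perp u=\operatorname{Re}w$ and $\partial_t\operatorname{Re}w=-\Lambda^2\PP^\perp u$. Inserting \eqref{recover} in \eqref{visc}, we obtain
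\begin{equation}\label{w}
(\partial_t-i\Lambda)w=\eps D_1w+\eps D_2\bar w+\cO_{3/2}(-1)+\eps\cO_2(-1)\subset\cO_2(-1).
\end{equation}
In particular $(\partial_t-i\Lambda)\bar w=-2i\Lambda\bar w+\cO_2(-1)$. The formal series $e^{\pm\eps tD_1}$ commute with $\Lambda$ and preserve our classes, since multiplication by $\eps t$ does. Hence
\[
z=e^{-\eps tD_1}\{w+\eps(2i\Lambda)^{-1}D_2\bar w\}\quad\text{satisfies}\quad(\partial_t-i\Lambda)z\in\cO_{3/2}(-1)+\eps\cO_2(-1).
\]
In Duhamel's formula the second source contributes $\eps\cO_2(0)\subset\cX$. For the first we use \eqref{KG} and
\[
\int_0^t(1+t-s)^{-1/2}(1+s)^{j-1+\delta}ds\le C(1+t)^{j-1/2+\delta}\qquad(j\ge0).
\]
Thus $z-e^{it\Lambda}z(0)\in\cO_3(-\frac12)$. At order $0$ we already know that $z_0=w_0\in O_3(-\frac12)$. At order $j\ge1$ we have $e^{it\Lambda}z_j(0)\in O_2(0)\subset O_3(j-\frac12)$. So $z\in\cO_3(-\frac12)$, and hence $w\in\cX$.

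\medskip\noindent\textbf{Step 4: vorticity and entropy.} Since $u\cdot\nabla u=\frac12\nabla|u|^2-u\times(\nabla\times\PP u)$ and $\nabla\theta+\frac\theta\rho\nabla\rho=\frac52\nabla\theta-\theta\nabla S$, equations \eqref{fluid} and \eqref{visc} give
\begin{equation}\label{zeta}
\partial_t\zeta=B(U,\zeta)+\eps D_3U+\eps\cO_2(-1),
\end{equation}
where
\[
B(U,\zeta)=\big(\PP\{u\times(\nabla\times\PP u)+(\theta-\bar\theta)\nabla S\},\,-u\cdot\nabla S\big).
\]
We regard $B$ as a bilinear map, reading the first factor of each product from $U$ and the second from $\zeta$. Let $\tilde\zeta=\zeta-\eps^n\zeta_n$. The induction hypothesis and \eqref{zeta} give $\tilde\zeta\in\eps\cO_2(0)$ and $\partial_t\tilde\zeta\in\eps\cX$. Let $Z=\operatorname{Re}(D_0(i\Lambda)^{-1}w)\in\cX$. By \eqref{recover} and \eqref{w}, $U-\partial_tZ\in\cO_2(-1)$ modulo $\eps^n$. Now
\begin{align*}
\partial_t\{\zeta-B(Z,\tilde\zeta)-\eps D_3Z\}={}&\eps^nB(U_0,\zeta_n)+B(U-\partial_tZ,\tilde\zeta)+\eps D_3(U-\partial_tZ)\\
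&-B(Z,\partial_t\tilde\zeta)+\eps\cO_2(-1).
\end{align*}
All terms on the right but the first lie in $\eps\cO_2(-1)$, and $B(Z,\tilde\zeta)+\eps D_3Z\in\eps\cO_2(0)$. Therefore
\[
\zeta_n\in\int_0^tB(U_0,\zeta_n)\,ds+O_2(n-1).
\]
We have $U_0\in O_\infty(-\frac32)$, and $\zeta_n\in O_2(n)$ by Step 2. Substituting once gives $\zeta_n\in O_2(n-\frac12)$, and substituting again gives $\zeta_n\in O_2(n-1)$. Then \eqref{recover} yields $U\in\cX$, which proves \eqref{ind}.

Finally, $F-\omega=\cM-\omega+\eps G$ and $E$ lie in $\cX$. This is the proposition. \qed

\section{$L^2$ Estimate for the Remainder}

From now on $\eps$ is a small number and $t\le\eps^{-m}$. Since $m<\frac12$ and \eqref{comp} holds, an element of $O_q(\gamma)$ with $\gamma>0$ is $O(\eps^{-\gamma/2})$ in every norm $|\cdot|_\ell$. If $q=2$, the same is true in $\|\cdot\|_\omega$. We carry three more terms than \eqref{exp} and write
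\[
F^\eps=F^a+\eps^kR,\qquad E=\nabla\phi^\eps=E^a+\eps^ke,\qquad(F^a,E^a)=\sum_{n=0}^{2k+2}\eps^n(F_n,\nabla\phi_n).
\]
By Proposition \ref{growth}, $\cN(F_R^\eps-R)\le C\sum_{n=2k}^{2k+2}\eps^{n-k-n/2}\le C$, and the same bound holds for $\nabla\phi_R^\eps-e$ in $W^{1,\infty}$. It therefore suffices to prove Theorem \ref{main} for $(R,e)$. These solve
\begin{equation}\label{R}
\cT R+\frac1\eps LR=\cQ(H,R)-e\cdot\nabla_vF^a+r,\qquad\nabla\cdot e=\int R\,dv,\qquad\PP e=0,
\end{equation}
where
\[
H=\frac{F^a-\omega}\eps+\frac{\eps^{k-1}}2R,\qquad\eps^kr=\frac1\eps Q(F^a,F^a)-\{\partial_t+v\cdot\nabla_x+E^a\cdot\nabla_v\}F^a .
\]
By \eqref{coeff}, $\int r\,dv=0$, and $r$ is a finite sum of terms $\eps^{j-k}r_j$ with $j\ge2k+2$ and $r_j\in O_2(j+1)$. Using also $F_n,\nabla\phi_n\in O_3(n-\frac12)$, we get, for all $\ell$ and $\alpha$,
\begin{equation}\label{app}
\|r\|_\omega+|\partial_{x,v}^\alpha r|_\ell\le C\eps^{1/2},\qquad
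|\partial_{x,v}^\alpha(F^a-\omega)|_\ell+\|\partial_x^\alpha(E^a-\nabla\phi_0)\|_\infty\le C\eps^{3/4}.
\end{equation}
The field satisfies $e=(1-\Delta)^{-1}\{e-\nabla\int R\,dv\}$, and the kernel of $(1-\Delta)^{-1}$ lies in $L^2\cap W^{1,1}$. Hence
\begin{equation}\label{ell}
\|e\|_\infty\le C\{\|e\|+|R|_0\},\qquad\|\nabla e\|_\infty\le C\{\|e\|_\infty+|\nabla_xR|_0\}.
\end{equation}

In this section and the next, $R$ is a solution on $[0,T]$, $T\le\eps^{-m}$, such that
\begin{equation}\label{boot}
\sup_t\cN(R)\le\eps^{-1/2},\qquad\int_0^T\|R\|_\nu^2\,dt<\infty .
\end{equation}
Since $k\ge3$ and $\sigma\le k-\frac12$, the bounds \eqref{app}--\eqref{boot} imply
\begin{equation}\label{small}
\eps|H|_{2\beta+2}+|F^\eps-\omega|_{2\beta+2}+\|E-\nabla\phi_0\|_\infty\le C\eps^{3/4},\qquad\|E\|_{W^{1,\infty}}\le C.
\end{equation}
In particular the flow of $\cT$ is bi-Lipschitz and preserves measure. This justifies the energy identity and the Duhamel formulas below.

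\begin{prop}\label{L2}
Let $W=\theta_0/\omega$ and $\cE^2=\iint WR^2+\|e\|^2$. Under \eqref{boot}, for small $\eps$,
\[
\sup_t\cE\le C\{\cE(0)+1+\eps^{\frac12-m}\sup_t\cN(R)\}.
\]
\end{prop}

\begin{proof}
Integrating \eqref{R} in $v$ gives $\partial_te=-\PP^\perp\int vR\,dv$. Since $W\nabla_v\omega=u_0-v$ and $e$ is a gradient,
\[
\iint WR\,e\cdot\nabla_v\omega=\frac12\frac d{dt}\|e\|^2+\int(u_0\cdot e)\nabla\cdot e
=\frac12\frac d{dt}\|e\|^2-\int\nabla u_0:\Big(e\otimes e-\frac{|e|^2}2I\Big).
\]
Multiply \eqref{R} by $WR$ and put $Y=\|\IP R\|_\nu$. By \eqref{coer} and \eqref{decay},
\begin{align*}
\frac12\frac d{dt}\cE^2+\frac c\eps Y^2\le{}&\frac{C\cE^2}{(1+t)^p}+\frac12\iint(\cT W)R^2\\
&+\iint WR\,\{\cQ(H,R)-e\cdot\nabla_v(F^a-\omega)+r\}.
\end{align*}
Note that $\|R\|_\nu\le C(\cE+Y)$ and $\mathbf P\cQ=0$. By \eqref{Q2}, \eqref{app} and \eqref{small}, the last integral is at most
\[
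C\eps^{-1/4}(\cE+Y)Y+C\eps^{3/4}\cE^2+C\eps^{1/2}\cE .
\]

Next, $|\cT W|\le C\{\lambda\jv^3+\eps^{3/4}\jv\}W$ with $\lambda=|U_0|+|\nabla U_0|$. The second part contributes $C\eps^{3/4}(\cE^2+Y^2)$. On the set $\jv\le\eps^{-4/9}$ we split $R=\mathbf PR+\IP R$ and bound the first part by $C(1+t)^{-p}(\cE^2+\eps^{-8/9}Y^2)$. On the complement we use $\jv^3|R|/\sqrt\omega\le C\jv^{-6}|R|_9$. There $\jv^{-6}$ has $L^2$ norm $O(\eps^2)$, so the contribution is at most $C\eps^2\|\lambda\|\,|R|_9\,\cE\le C\eps^{1/2}\cN(R)\cE$.

Young's inequality absorbs all terms containing $Y$ and leaves
\[
\frac d{dt}\cE^2\le C\{(1+t)^{-p}+\eps^{1/2}\}\cE^2+C\eps^{1/2}\{1+\cN(R)\}\cE .
\]
Since $p>1$ and $\eps^{1/2}T\le\eps^{\frac12-m}\le1$, Gronwall's inequality finishes the proof.
\end{proof}

\section{$W^{1,\infty}$ Estimates for the Remainder}

\begin{prop}\label{W}
Under \eqref{boot}, for small $\eps$,
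\[
\sup_t\cN(R)\le C\{\cN(R(0))+1+\sup_t\cE\}.
\]
\end{prop}

The proposition follows from one linear lemma. For $G=G(x,v)$, let $[G]$ be the $H^{-1}(\mathbb R^6)$ norm of $(y,v)\mapsto G(\eps y,v)$. By scaling,
\begin{equation}\label{scale}
[G]\le\eps^{-3/2}\|G\|,\qquad[\nabla_{x,v}G]\le C\eps^{-5/2}\|G\|.
\end{equation}

\begin{lemma}\label{key}
Let $\ell\ge1$ and $\sup_t\|E\|_{W^{1,\infty}}\le C_0$. Suppose that $\cT G+\frac1\eps LG=\Sigma$ on $[0,T]$ and that $\sup_t|G|_\ell<\infty$. Then for $\eps\le\eps_0$,
\[
\sup_t|G|_\ell\le C\{|G(0)|_\ell+\eps\sup_t|\Sigma|_{\ell-1}+\sup_t[G]\},
\]
where $\eps_0$ and $C$ depend only on $\ell$, $C_0$, $\omega$ and $\omega_M$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{W}]
Apply the lemma to \eqref{R} with $\ell=2\beta+2$. By \eqref{Qinf} and \eqref{app}--\eqref{small}, $\eps|\Sigma|_{\ell-1}\le C\{\eps^{3/4}|R|_\ell+\cE+1\}$. We absorb the first term and use \eqref{scale}:
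\begin{equation}\label{Linf}
\sup_t|R|_{2\beta+2}\le C\{|R(0)|_{2\beta+2}+1+\eps^{-3/2}\sup_t\cE\}.
\end{equation}
Now let $\partial$ be a first derivative in $x$ or $v$. In both cases $Q$ obeys the Leibniz rule, since it commutes with translations. So $G=\partial R$ solves the equation of the lemma with
\[
\Sigma=\frac1\eps\cQ(F^\eps-\omega,\partial R)+\frac1\eps\cQ(\partial F^a,R)-\partial v\cdot\nabla_xR-\partial E\cdot\nabla_vR-\partial(e\cdot\nabla_vF^a)+\partial r .
\]
The same bounds give $\eps|\Sigma|_{2\beta-1}\le C\{\eps^{3/4}|\nabla_{x,v}R|_{2\beta}+|R|_{2\beta}+\cE+1\}$. We sum over $\partial$, absorb the first term, and use \eqref{scale} again:
\begin{equation}\label{Lip}
\sup_t|\nabla_{x,v}R|_{2\beta}\le C\{|\nabla_{x,v}R(0)|_{2\beta}+\sup_t|R|_{2\beta}+1+\eps^{-5/2}\sup_t\cE\}.
\end{equation}
Multiply \eqref{Linf} by $\eps^{3/2}$ and \eqref{Lip} by $\eps^\sigma$, and recall that $\sigma\ge\frac52$.
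\end{proof}

\subsection{$H^{-1}$--$L^\infty$ bound: Proof of Lemma \ref{key}}

Let $\mu=\jv^{-\ell}\sqrt{\omega_M}$ and $g=G/\mu$. In this proof $\|\cdot\|_\infty$ is the norm of $L^\infty([0,T]\times\mathbb R^6)$. The equation becomes
\[
\eps\cT g+\nu g=\nu(\cK g+h),\qquad h=\frac{\eps}{\nu\mu}\{\Sigma-g\,E\cdot\nabla_v\mu\},
\]
where $\cK$ has kernel $\kappa(t,x,v,v')=l(v,v')\mu(v')/\{\nu\mu\}(v)$. By \eqref{comp} and \eqref{grad},
\begin{equation}\label{kappa}
|\kappa|\le C\jv^{-1}|v-v'|^{-1}e^{-c|v-v'|^2}.
\end{equation}
Let $(X,V)(s)$ solve $\dot X=V$, $\dot V=E(s,X)$ with $(X,V)(t)=(x,v)$, and set
\[
\cD a(t,x,v)=\frac1\eps\int_0^te^{-\frac1\eps\int_s^t\nu}\,(\nu a)(s,X(s),V(s))\,ds,
\]
where $\nu$ is integrated along the trajectory. The operator $\cD$ has norm at most $1$ on $L^\infty$. Duhamel's formula reads $g=g_1+\cD\cK g$, with
\[
\|g_1\|_\infty\le|G(0)|_\ell+C\eps\sup_t|\Sigma|_{\ell-1}+C\eps\|g\|_\infty .
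\]
Substituting the formula into itself gives
\begin{equation}\label{twice}
\|g\|_\infty\le C\|g_1\|_\infty+\|\cK\cD\cK g\|_\infty .
\end{equation}

\medskip\noindent\textbf{Truncation.} Let $\chi(v,v')$ be a smooth cutoff with values in $[0,1]$ and compact support in $\{v\ne v'\}$, equal to $1$ where $|v|\le N$ and $N^{-1}\le|v-v'|\le N$. Let $\cK_N$ have kernel $\kappa_N=\chi\kappa$. By \eqref{kernel} and \eqref{decay}, $\kappa_N$ is bounded and Lipschitz in all its variables. By \eqref{kappa}, $\cK-\cK_N$ has norm $O(1/N)$. Fix $N$ so that $\cK\cD\cK-\cK_N\cD\cK_N$ has norm at most $\frac14$.

With $s=t-\eps\tau$ we have $\cK_N\cD\cK_Ng(t,x,v)=\int_0^{t/\eps}I(\tau)d\tau$, where
\[
I(\tau)=\iint\kappa_N(t,x,v,v')\,e^{-\frac1\eps\int_s^t\nu}\,(\nu\kappa_N)(s,X(s),V(s),v'')\,g(s,X(s),v'')\,dv'dv''
\]
and the trajectory now passes through $(t,x,v')$. Since $|I(\tau)|\le Ce^{-c\tau}\|g\|_\infty$, we can fix $\delta>0$ so that the times $\tau\notin[\delta,1/\delta]$ contribute at most $\frac14\|g\|_\infty$.

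\medskip\noindent\textbf{Straightening.} Let $\tau\in[\delta,1/\delta]$, so that $t-s=O(\eps)$. The mean velocity of the flight is
\[
z=\frac{x-X(s)}{t-s}=v'-\frac1{t-s}\int_s^t(s'-s)E(s',X(s'))\,ds'.
\]
By Gronwall's inequality, $v'\mapsto X(s')$ has Lipschitz constant $O(\eps)$. Hence $z-v'$ is $O(\eps)$ in $W^{1,\infty}(\mathbb R^3_{v'})$. So $v'\mapsto z$ is a bi-Lipschitz bijection of $\mathbb R^3$ with Jacobian $1+O(\eps)$.

We take $z$ as the variable of integration. On the support of the integrand all velocities are bounded, so $(s',X(s'),V(s'))=(t,x,z)+O(\eps)$ for $s\le s'\le t$. We freeze the Lipschitz functions $\nu$ and $\kappa_N$ at this point and replace the Jacobian by $1$. The argument of $g$ is left unchanged, and $X(s)=x-\eps\tau z$ exactly. The result is
\[
I(\tau)=\iint\Psi(z,v'')\,G(s,x-\eps\tau z,v'')\,dz\,dv''+O(\eps)\|g\|_\infty,
\]
where
\[
\Psi(z,v'')=\kappa_N(t,x,v,z)\,e^{-\tau\nu(t,x,z)}\,(\nu\kappa_N)(t,x,z,v'')/\mu(v'').
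\]
The function $\Psi$ is uniformly Lipschitz and supported in a fixed ball. After the substitution $y=x/\eps-\tau z$ it is therefore bounded in $H^1(\mathbb R^6)$, uniformly in $t,x,v,\tau$ and $\eps$. Thus $|I(\tau)|\le C[G(s)]+C\eps\|g\|_\infty$, and altogether
\[
\|\cK\cD\cK g\|_\infty\le(\tfrac12+C\eps)\|g\|_\infty+C\sup_t[G].
\]
Inserting this in \eqref{twice} proves the lemma for small $\eps$. \qed

\section{Proof of Theorem \ref{main}}

It remains to solve \eqref{R} for a short time at fixed $\eps$, which is routine.

\begin{lemma}\label{local}
There is $c_1>0$, and for each small $\eps$ there is $\tau_\eps>0$, such that any datum at a time $t_0<\eps^{-m}$ with $\cN(R(t_0))\le c_1\eps^{-1/2}$ launches a solution of \eqref{R} which satisfies \eqref{boot} on $[t_0,\min\{t_0+\tau_\eps,\eps^{-m}\}]$.
\end{lemma}

\begin{proof}
On this interval let
\[
\mathcal A(R)=\sup_t\{\eps^{3/2}|R|_{2\beta+2}+\eps^\sigma|\nabla_{x,v}R|_{2\beta}+\|R\|_\omega\}+\Big(\frac1\eps\int\|R\|_\nu^2\,dt\Big)^{1/2}.
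\]
Given $\tilde R$ in the ball $\mathcal A\le\eps^{-1/2}$, define
\[
e_*=e(t_0)-\PP^\perp\int_{t_0}^t\!\int v\tilde R\,dv\,ds,\qquad\tilde e=(1-\Delta)^{-1}\Big\{e_*-\nabla\int\tilde R\,dv\Big\},
\]
and form $\tilde E$, $\tilde\cT$ and $\tilde H$ from $\tilde e$ and $\tilde R$. As in \eqref{ell}, $\|\tilde E\|_\infty\le C$. Also $\|\tilde e\|+\|\nabla\tilde e\|_\infty\le C_\eps$, because $e_*$ is bounded in $L^2\cap L^4$ and $\nabla(1-\Delta)^{-1}$ maps $L^4$ to $L^\infty$. Integrating along characteristics from $R(t_0)$, we solve
\[
\tilde\cT R+\frac\nu\eps R=\frac1\eps K_\omega\tilde R+\cQ(\tilde H,\tilde R)-\tilde e\cdot\nabla_vF^a+r .
\]

We estimate $R$ and $\partial R$ by Duhamel's formula, and $\|R\|_\omega$ by multiplying with $R/\omega$. The field acting on the weights gives coefficients of size $O(\jv)$, which $\nu/\eps$ absorbs. By \eqref{Qinf} and \eqref{Q2}, the term $\cQ(\tilde H,\tilde R)$ and its derivatives cost a factor $C\eps^{-1/4}\jv$, which the damping reduces to $C\eps^{3/4}$. No other term loses a weight. Indeed,
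\[
\partial(K_\omega\tilde R)=K_\omega\partial\tilde R+\cQ(\partial\omega,\tilde R)+(\partial\nu)\tilde R,
\]
the undifferentiated unknowns have two powers of $\jv$ to spare, and the cubic term in the $L^2$ estimate satisfies $\iint\lambda\jv^3R^2/\omega\le C|R|_9\|R\|_\omega$. Hence
\[
\mathcal A(R)\le C\cN(R(t_0))+C\eps^{3/4}\mathcal A(\tilde R)+C_\eps\tau_\eps^{1/2}\{1+\mathcal A(\tilde R)+\mathcal A(R)\},
\]
and the ball is invariant when $c_1$, $\eps$ and $\tau_\eps$ are small.

For differences we drop the gradient from $\mathcal A$ and lower the weight $2\beta+2$ to $2\beta$. The ball is complete in this weaker norm. The only new term is $\eps^k(\tilde e_1-\tilde e_2)\cdot\nabla_vR_2$. In $|\cdot|_{2\beta}$ and $\|\cdot\|_\omega$ it is at most $C_\eps\|\tilde e_1-\tilde e_2\|_{L^2\cap L^\infty}$, which the weaker norm controls. The same estimates therefore give the contraction factor $C\eps^{3/4}+C_\eps\tau_\eps^{1/2}$.

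The fixed point satisfies $\partial_t\int R\,dv+\nabla\cdot\int vR\,dv=0$. So $\nabla\cdot e_*=\int R\,dv$ and $\tilde e=e_*$, and \eqref{R} holds. Finally $\cN(R)\le C\{\cN(R(t_0))+1\}\le\eps^{-1/2}$ for small $c_1$ and $\eps$.
\end{proof}

The contraction estimate also shows that solutions satisfying \eqref{boot} are unique.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{boot} holds on $[0,T]$ with $T\le\eps^{-m}$. Since $\eps^{\frac12-m}\to0$, Propositions \ref{L2} and \ref{W} give, for small $\eps$,
\begin{equation}\label{final}
\sup_{0\le t\le T}\cN(R(t))\le C_1\{\cN(R(0))+1\},
\end{equation}
with $C_1\ge1$ independent of $T$ and $\eps$. Choose $c_0$ and $\eps_0$ so that the right side is at most $c_1\eps^{-1/2}$. Then Lemma \ref{local} starts the solution at $t=0$, and it extends the solution and \eqref{boot} from $T$ to $\min\{T+\tau_\eps,\eps^{-m}\}$. After finitely many steps \eqref{final} holds with $T=\eps^{-m}$.

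The bounds on $\eps^{3/2}\|e\|_\infty$ and $\eps^\sigma\|\nabla e\|_\infty$ follow from \eqref{ell}. Since $\nabla\phi^\eps\in L^2\cap L^\infty$, the potential can be chosen in $L^6$, and it then vanishes at infinity. Returning from $(R,e)$ to $(F_R^\eps,\nabla\phi_R^\eps)$, as at the start of Section 3, completes the proof.
\end{proof}

\end{document}
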